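\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\sym}{\operatorname{sym}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb H}

\title{A short proof of mass equidistribution for Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The quantum unique ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that on a negatively curved surface the mass of an eigenfunction spreads out evenly as the eigenvalue grows. For Hecke--Maass cusp forms on $X=SL_2(\mathbb Z)\backslash\HH$ this is a theorem of Lindenstrauss \cite{Li}, completed by Soundararajan \cite{So2}. Our subject is the holomorphic version of the problem (see Luo and Sarnak \cite{LS}), which was settled by Holowinsky and Soundararajan \cite{HS}.

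Write $\langle h_1,h_2\rangle=\int_X h_1\overline{h_2}\,\frac{dx\,dy}{y^2}$. Let $f$ be a holomorphic Hecke eigencuspform of weight $k$ for $\Gamma=SL_2(\mathbb Z)$, put $F_k(z)=y^{k/2}f(z)$, and scale $f$ so that
\[
\mu_f=|F_k(z)|^2\,\frac{dx\,dy}{y^2}
\]
is a probability measure on $X$. The problem is to show, for a fixed test function $h$, that
\[
\Delta_f(h):=\Big|\langle hF_k,F_k\rangle-\frac3\pi\langle h,1\rangle\Big|
\]
tends to zero as $k\to\infty$. Two kinds of test function suffice. The first are the Maass cusp forms $\phi$, for which $\langle\phi,1\rangle=0$. The second are the incomplete Eisenstein series
\[
E(z\mid\psi)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\im\gamma z),\qquad \psi\in C_c^\infty(0,\infty),
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$.

The proof in \cite{HS} rests on two companion papers, Holowinsky's on sieving shifted convolution sums \cite{Ho} and Soundararajan's on weak subconvexity \cite{So1}. Iwaniec \cite{IwN} found a variant that avoids weak subconvexity, and this was developed by Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR}. It gives a slower rate of convergence, and so does not recover the theorem of \cite{HS}.\footnote{We know the notes \cite{IwN} only through \cite{LMR} and \cite{Wa}. The latter paper also corrects the exponent obtained in this way.} Wattanawanichkul \cite{Wa} refined the original method and reached the exponent $\frac72-2\sqrt3=0.0358\ldots$, uniformly in the level. Very recently Huang \cite{Hu} and Zenz \cite{Ze}, who both report independent work of Thorner, have carried the method over to Maass forms.

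In this paper we replace both companion papers by short direct arguments. These also lose less, and they give the following result.

\begin{theorem}
Let $f$ be a Hecke eigencuspform of weight $k$ for $SL_2(\mathbb Z)$, normalized as above, and let $\epsilon>0$.

\noindent{\rm (i).} For every Hecke--Maass cusp form $\phi$,
\[
|\langle\phi F_k,F_k\rangle|\ll_{\phi,\epsilon}(\log k)^{-\frac1{16}+\epsilon}.
\]

\noindent{\rm (ii).} For every $\psi\in C_c^\infty(0,\infty)$,
\[
\Big|\langle E(\cdot\mid\psi)F_k,F_k\rangle-\frac3\pi\langle E(\cdot\mid\psi),1\rangle\Big|\ll_{\psi,\epsilon}(\log k)^{-\frac14+\epsilon}.
\]
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{HS}, where the exponents are $\frac1{30}$ and $\frac2{15}$.
\end{remark}

\begin{remark}
We assume no result of \cite{Ho}, \cite{HS} or \cite{So1}. Nor do we use a sieve theorem, a general mean value theorem for multiplicative functions, or a zero density estimate. The automorphic facts that we quote are listed in \S2, and the original proof uses all of them as well.
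\end{remark}

We retain the plan of \cite{HS}, which is to prove two bounds for $\Delta_f(h)$ that cannot both be poor. Let $\lambda(n)$ be the Hecke eigenvalues of $f$, scaled so that $|\lambda(n)|\le d(n)$, and put
\[
L_f=L(1,\sym f),\qquad M_f=\frac1{L_f(\log k)^2}\exp\Big(2\sum_{p\le k}\frac{|\lambda(p)|}p\Big).
\]

\begin{theorem}
If $h$ is $\phi$ or $E(\cdot\mid\psi)$, then $\Delta_f(h)\ll_{h,\epsilon}(\log k)^\epsilon M_f$.
\end{theorem}

Holowinsky's bound has $M_f^{1/2}$ in place of $M_f$, and in the Eisenstein case it involves $L(s,\sym f)$ on the critical line. We follow his idea of estimating the nonconstant Fourier coefficients of $|F_k|^2$ with absolute values, but we use the estimate differently. It says that $\mu_f$, as a measure on $\HH$, is almost invariant under horizontal translations. This measure is exactly invariant under $z\mapsto-1/z$, and these maps together generate $PSL_2(\mathbb R)$. So $\mu_f$ is almost a multiple of hyperbolic area. The principle is a familiar one, and three row operations on a matrix make it quantitative. Both kinds of test function are treated at once, with no need for their Fourier expansions, for an auxiliary Eisenstein series, or for an asymptotic formula for the diagonal terms.

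\begin{theorem}
With the same notation,
\[
\text{\rm (i)}\quad \Delta_f(\phi)\ll_\phi\frac1{L_f}\Big(\frac{\log\log k}{\log k}\Big)^{\frac12},
\qquad
\text{\rm (ii)}\quad \Delta_f(E(\cdot\mid\psi))\ll_\psi\frac1{L_f}\,\frac{\log\log k}{\log k}.
\]
\end{theorem}

Soundararajan proved this with $(\log k)^\epsilon$ in place of $\log\log k$. His weak subconvexity bound is the longest part of the original argument, and comes from a study of the slow oscillation of mean values of multiplicative functions. Our substitute, Lemma 4, takes about a page. We choose the weight in the approximate functional equation so that, on a line just to the right of $\re s=1$, the integrand contains $L(s)/\overline{L(s)}$ instead of $L(s)$. Large values of $L(s)$ then do no harm, since this ratio has modulus one. A single integration by parts saves a logarithm, and Plancherel's theorem controls what remains.

The closest antecedent that we know is Heath-Brown's sharp convexity bound \cite{HB}, in which Jensen's formula removes the effect of large values on the edge of the critical strip. Soundararajan and Thorner \cite{ST} combined that formula with a log-free zero density estimate to save a small power of the logarithm without the Ramanujan conjecture. For the $L$-functions of the Maass case, Huang \cite[Lemma 3.1]{Hu} saves the powers $\frac{29}{42}$ and $\frac23$; we have not compared the proof in his appendix with ours.

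To see how the two theorems fit together, suppose that $|\lambda(p)|$ has root mean square $\theta$ over the primes up to $k$. Then Theorem 2 saves $(\log k)^{(1-\theta)^2}$, which is useful unless $\theta$ is near $1$. On the other hand $L_f$ has size $(\log k)^{\theta^2-1}$, so Theorem 3 is useful when $\theta$ is near $1$. The details are in \S5.

\section{Preliminaries on the $L$-functions}

Throughout we may suppose that $k$ is large. We put $e(x)=e^{2\pi ix}$, $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. A general reference for this section is \cite[Chapter 5]{IK}.

By Deligne's theorem, $\lambda(p)=\alpha_p+\alpha_p^{-1}$ with $|\alpha_p|=1$. The Euler product $L(s,\sym f)$ has local roots $\alpha_p^2,1,\alpha_p^{-2}$. By Shimura \cite{Sh},
\[
\Lambda(s,\sym f)=\Gamma_{\mathbb R}(s+1)\Gamma_{\mathbb C}(s+k-1)L(s,\sym f)
\]
is entire of order one, bounded in vertical strips, and invariant under $s\mapsto1-s$. For an absolute constant $c>0$ it has no zero in the disc $|s-1|\le c/\log k$. This is the classical zero-free region \cite[Theorems 5.42 and 5.44]{IK}, together with the exclusion of an exceptional zero by Goldfeld, Hoffstein and Lieman \cite{GHL}.

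Let $W(t)=t^{k-1}e^{-t}/\Gamma(k)$. This is a log-concave probability density on $(0,\infty)$ whose mean and variance are both $k$. The Fourier expansion of $f$ takes the form
\[
|F_k(z)|^2=\frac{2\pi^2y}{L_f}\Big|\sum_{n\ge1}\lambda(n)W(4\pi ny)^{1/2}e(nx)\Big|^2, \tag{2.1}
\]
and Rankin--Selberg unfolding against the Eisenstein series $E(z,s)$ gives
\[
\langle E(\cdot,s)F_k,F_k\rangle=\frac{2\pi^2}{L_f}\,\frac{\Gamma(k-1+s)}{(4\pi)^s\Gamma(k)}\,\frac{\zeta(s)L(s,\sym f)}{\zeta(2s)}. \tag{2.2}
\]
The constant $2\pi^2/L_f$ is the one that makes the residue at $s=1$ equal to $3/\pi$.

Next let $\phi$ be an even Hecke--Maass cusp form with Laplace eigenvalue $\frac14+r^2$ (here $r$ is real) and local roots $\beta_p^{\pm1}$. The triple product $L(s,f\times f\times\phi)=L(s,\phi)L(s,\sym f\times\phi)$ satisfies
\[
-\frac{L'}L(s,f\times f\times\phi)=\sum_{p^j}\frac{(\alpha_p^j+\alpha_p^{-j})^2(\beta_p^j+\beta_p^{-j})\log p}{p^{js}}. \tag{2.3}
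\]
By the Gelbart--Jacquet lift \cite{GJ} and Rankin--Selberg theory, its product with
\[
\prod_\pm\Gamma_{\mathbb C}(s+k-1\pm ir)\Gamma_{\mathbb C}(s\pm ir)
\]
is entire, bounded in vertical strips, and invariant under $s\mapsto1-s$. Watson's formula \cite[Theorem 3]{Wat} states that
\[
|\langle\phi F_k,F_k\rangle|^2=c_\phi\,\frac{|\Gamma(k-\frac12+ir)|^2}{\Gamma(k)^2}\,\frac{L(\frac12,f\times f\times\phi)}{L_f^2}, \tag{2.4}
\]
where $c_\phi$ depends only on $\phi$. Finally, $L(s,\phi\times\phi)$ has a simple pole at $s=1$ and no zero on $\re s=1$, so the Wiener--Ikehara theorem gives
\[
\sum_{p^j\le x}|\beta_p^j+\beta_p^{-j}|^2\log p\ll_\phi x. \tag{2.5}
\]

The zero-free disc is needed only for the next lemma, a sharp form of \cite[Lemma 2]{HS}. The argument is standard, and appears for Maass forms in \cite[Lemma 2.2]{Hu} and \cite[Lemma 3.1]{Ze}.

\begin{lemma}
We have
\[
L_f\asymp\exp\Big(\sum_{p\le k}\frac{\lambda(p)^2-1}p\Big).
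\]
In particular, $L_f$ and $M_f$ are both $\gg1/\log k$.
\end{lemma}

\begin{proof}
Let $1\le\sigma\le\sigma_0=1+1/\log k$. Every zero $\rho$ of $\Lambda(s)=\Lambda(s,\sym f)$ has $\re\rho\le1$ and $|\sigma-\rho|\ge c/\log k$, whence $|\sigma_0-\rho|\ll|\sigma-\rho|$. Hadamard's factorization therefore gives
\[
0\le\frac{\Lambda'}\Lambda(\sigma)=\sum_\rho\frac{\sigma-\re\rho}{|\sigma-\rho|^2}\ll\sum_\rho\frac{\sigma_0-\re\rho}{|\sigma_0-\rho|^2}=\frac{\Lambda'}\Lambda(\sigma_0)\ll\log k,
\]
where the last step uses the Euler product and Stirling's formula. Thus $\frac{L'}L(\sigma,\sym f)\ll\log k$, and integration shows that $L_f\asymp L(\sigma_0,\sym f)$. By Mertens' estimates,
\[
\log L(\sigma_0,\sym f)=\sum_p\frac{\lambda(p)^2-1}{p^{\sigma_0}}+O(1)=\sum_{p\le k}\frac{\lambda(p)^2-1}p+O(1).
\]
This proves the first assertion. It follows that $M_f\asymp\exp(-\sum_{p\le k}(|\lambda(p)|-1)^2/p)$, and both lower bounds now come from $0\le|\lambda(p)|\le2$.
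\end{proof}

\section{Proof of Theorem 2}

We begin with Holowinsky's estimate for shifted sums \cite{Ho}, in a form that is uniform in the shift (compare Nelson \cite{Ne}). We separate the large prime factors as he does. The large sieve is then unnecessary, because Rankin's trick allows a direct expansion into divisors, much as in the treatment of the sieve of Eratosthenes in \cite{MS}.

\begin{lemma}
For $x\ge3$ and integers $1\le m\le x$,
\[
\sum_{n\le x}|\lambda(n)\lambda(n+m)|\ll_\epsilon\frac{x}{(\log x)^{2-\epsilon}}\exp\Big(2\sum_{p\le x}\frac{|\lambda(p)|}p\Big).
\]
\end{lemma}

\begin{proof}
Let $\epsilon<1$, let $x$ be large, and put $Z=(2x)^{1/(\epsilon\log\log x)}$. Call an integer smooth if it has no prime factor above $Z$. For every fixed $A$,
\[
\sum_{\substack{q>x^{1/3}\\ q\text{ smooth}}}\frac{d(q)^4}q\ll_{A,\epsilon}(\log x)^{-A}. \tag{3.1}
\]
Indeed, take $\eta=B/\log Z$ with $B$ a large constant, so that $p^\eta=1+O_B(\log p/\log Z)$ for $p\le Z$. On inserting the factor $(q/x^{1/3})^\eta$, we bound the sum by
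\[
x^{-\eta/3}\prod_{p\le Z}\big(1+16p^{\eta-1}+O(p^{-3/2})\big)\ll_B(\log x)^{16-B\epsilon/4}.
\]

Let $n^*$ be the largest smooth divisor of $n$. If $n\le2x$ then $n/n^*$ has at most $\epsilon\log\log x$ prime factors, counted with multiplicity, and so $|\lambda(n)|\le(\log x)^\epsilon|\lambda(n^*)|$. It therefore suffices to estimate
\[
S=\sum_{n\le x}|\lambda(n^*)\lambda((n+m)^*)|.
\]
Write $|\lambda(n^*)|=\sum_{q\mid n}\nu(q)$. Here $\nu$ is multiplicative and supported on smooth numbers, with $\nu(p^j)=|\lambda(p^j)|-|\lambda(p^{j-1})|$ for $p\le Z$. In particular $|\nu(q)|\le d(q)$ and $|\nu(p)|\le1$.

Restrict this divisor sum to $q\le x^{1/3}$. Its value changes only if $n^*>x^{1/3}$, which by (3.1) holds for $O(x(\log x)^{-A})$ integers $n\le2x$. Restricted or not, the sum is at most $d(n)^2$ in size, and $\sum_{n\le2x}d(n)^8\ll x(\log x)^{255}$. Cauchy's inequality, with $A$ large, thus gives
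\[
S=\sum_{\substack{q_1,q_2\le x^{1/3}\\ (q_1,q_2)\mid m}}\nu(q_1)\nu(q_2)\Big(\frac x{[q_1,q_2]}+O(1)\Big)+O\Big(\frac x{(\log x)^2}\Big).
\]
The terms $O(1)$ contribute $O(x^{2/3}(\log x)^2)$. The pairs with $[q_1,q_2]=q$ have $\sum|\nu(q_1)\nu(q_2)|\le d(q)^4$, so (3.1) lets us drop the conditions $q_1,q_2\le x^{1/3}$. What remains is the Euler product
\[
x\prod_{p\le Z}\Big(1+\frac{2\nu(p)+\mathbf 1_{p\mid m}\nu(p)^2}p+O\Big(\frac1{p^2}\Big)\Big)
\ll\frac x{(\log Z)^2}\exp\Big(2\sum_{p\le Z}\frac{|\lambda(p)|}p+\sum_{p\mid m}\frac1p\Big).
\]
Since $\log Z\ge\log x/\log\log x$ and $\exp(\sum_{p\mid m}1/p)\ll\log\log x$, the lemma follows with $3\epsilon$ in place of $\epsilon$.
\end{proof}

For the rest of this section write $|F_k(z)|^2=\sum_{m\in\mathbb Z}a_m(y)e(mx)$ and $M=(\log k)^\epsilon M_f$.

\begin{lemma}
Uniformly for $m\ne0$ and $k^{-1/2}\le Y\le k^{1/2}$,
\[
\int_Y^{2Y}|a_m(y)|\,\frac{dy}y\ll_\epsilon M.
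\]
Moreover, for $Y\ge1$ the part of the standard fundamental domain above height $Y$ has $\mu_f$-measure $O((\log k)^4/Y)$.
\end{lemma}

\begin{proof}
As $a_{-m}=a_m$, we may take $m\ge0$. By (2.1) and the log-concavity of $W$,
\[
|a_m(y)|\le\frac{2\pi^2y}{L_f}\sum_{n\ge1}|\lambda(n)\lambda(n+m)|\,W(2\pi(2n+m)y).
\]
Substituting $t=2\pi(2n+m)y$ in each term, we find that
\[
\int_Y^{2Y}|a_m(y)|\,\frac{dy}y\ll\frac1{L_f}\int_0^\infty W(t)S_m(t/Y)\,dt,\qquad S_m(x)=\frac1x\sum_{n\le x-m}|\lambda(n)\lambda(n+m)|.
\]
Deligne's bound gives $S_m(x)\ll\log^3(x+2)$. If $Y\ge k^{-1/2}$ and $|t-k|>k/2$, it follows that $S_m(t/Y)\ll(\log k)^3(t-k)^2/k^2$. Since $W$ has variance $k$, these $t$ contribute $O((\log k)^3/k)$ to the integral on the right, which is negligible.

Now let $|t-k|\le k/2$. If $m\ge1$ and $k^{-1/2}\le Y\le k^{1/2}$, then $\log(t/Y)\asymp\log k$, and Lemma 2 gives $S_m(t/Y)\ll L_fM$ (the sum is empty if $m>t/Y$). This proves the first assertion. If $m=0$ and $Y\ge1$, we use $S_0(t/Y)\ll(\log k)^3$ and Lemma 1 to get $\int_Y^{2Y}a_0(y)\,dy/y^2\ll(\log k)^4/Y$. Summing over dyadic intervals proves the second assertion.
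\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $G=PSL_2(\mathbb R)$, with the Haar measure that $g\mapsto gi$ carries to $dx\,dy/y^2$, and identify $\Gamma$ with its image in $G$. Fix $u\in C_c^\infty(\HH)$, on which implied constants may depend, and put
\[
P(g)=\int_{\HH}u(g^{-1}z)\,d\mu_f(z).
\]
This is a function on $\Gamma\backslash G$, and we shall show that it is nearly constant.

We first claim that if $g$ and $g'$ have the same bottom row $v$, or the same top row $v$, and if $k^{-1/3}\le|v|^2\le k^{1/3}$, then
\[
P(g)-P(g')\ll|v|^2M. \tag{3.2}
\]
After left multiplication by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\Gamma$ if necessary, $v$ is the bottom row. Then $gi=x_0+iy_0$ with $y_0=|v|^{-2}$, and $u(g^{-1}z)=u_1((z-x_0)/y_0)$, where $u_1$ is obtained from $u$ by a rotation about $i$. Hence $u(g^{-1}z)$ vanishes unless $y\asymp y_0$, and two integrations by parts give
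\[
\int_{-\infty}^\infty u(g^{-1}(x+iy))e(mx)\,dx\ll\frac{y_0}{(1+|m|y_0)^2}.
\]
Insert the Fourier series of $|F_k|^2$ into $P(g)$. By Lemma 3 the terms $m\ne0$ contribute
\[
\ll M\sum_{m\ne0}(1+|m|y_0)^{-2}\ll M/y_0,
\]
and the same holds for $g'$. The terms $m=0$ for $g$ and $g'$ are equal, because $g'g^{-1}$ is a horizontal translation. This proves (3.2).

Put $T=(\log k)^5$, and suppose that $gi$ lies in the standard fundamental domain at a height $y_0\le T$. The bottom row $(c,d)$ of $g$ has $c^2+d^2=1/y_0\ll1$. According as $|c|\ge|d|$ or $|c|<|d|$, use the first or the second of the chains
\begin{align*}
g&\to\begin{pmatrix}1&(d-1)/c\\c&d\end{pmatrix}\to\begin{pmatrix}1&(d-1)/c\\0&1\end{pmatrix}\to\begin{pmatrix}1&0\\0&1\end{pmatrix},\\
g&\to\begin{pmatrix}(c+1)/d&1\\c&d\end{pmatrix}\to\begin{pmatrix}(c+1)/d&1\\-1&0\end{pmatrix}\to\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
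Each step preserves a row $v$ with $1/T\le|v|^2\ll y_0$, and each chain ends in $\Gamma$. So (3.2) gives
\[
P(g)=P(1)+O(y_0M). \tag{3.3}
\]

For a bounded function $h$ on $X$, set $(u*h)(z)=\int_Gu(g^{-1}z)h(gi)\,dg$. Then
\[
\int_X(u*h)\,d\mu_f=\int_{\Gamma\backslash G}P(g)h(gi)\,dg, \tag{3.4}
\]
since each side is the integral of $u(g^{-1}z)h(gi)$ over $\Gamma\backslash(G\times\HH)$. Apply this first with $|u|$ in place of $u$, and with $h$ the indicator function of the part of $X$ above height $T$. In this case $|u|*h$ is bounded and supported at heights $\gg T$. By Lemmas 3 and 1, the integral of $|P|$ over $y_0>T$ is therefore $\ll(\log k)^4/T\ll M$. The constant $P(1)$ is $O(1)$, so its integral over this region is also $O(M)$. On the region $y_0\le T$ we integrate (3.3) against $dy_0/y_0^2$. Thus, for every fixed bounded $h$, (3.4) becomes
\[
\int_X(u*h)\,d\mu_f=P(1)\langle h,1\rangle+O(M\log T). \tag{3.5}
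\]

For a cusp form $\phi$, take $u\ge0$ radial about $i$, with integral one and small support. The mean value property of Laplace eigenfunctions \cite[Chapter 1]{Iw} gives $u*\phi=\kappa\phi$ for a constant $\kappa$, and $\kappa\ne0$ once the support is small enough in terms of $\phi$. Then (3.5) with $h=\phi$ gives $\Delta_f(\phi)\ll M\log T$.

For $E(\cdot\mid\psi)$, take $u(x+iy)=\chi(x)\psi(y)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\sum_{n\in\mathbb Z}\chi(x+n)=1$. By unfolding, $P(1)=\langle E(\cdot\mid\psi)F_k,F_k\rangle$. As $G$ is unimodular, $u*1$ is the constant $\int_\HH u\,dx\,dy/y^2=\langle E(\cdot\mid\psi),1\rangle$. Since $\langle1,1\rangle=\pi/3$, (3.5) with $h=1$ gives $\Delta_f(E(\cdot\mid\psi))\ll M\log T$. In both cases $\log T\ll\log\log k$, and the theorem follows.
\end{proof}

\section{Proof of Theorem 3}

In the following weak subconvexity bound, $Q$ stands for the square root of the conductor. The convexity bound would read $\Lambda(\frac12)\ll Q$.

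\begin{lemma}
Let $A\ge1$ and $Q\ge100$. For $\re s>1$ let
\[
L(s)=\exp\Big(\sum_{n\ge2}\frac{b(n)}{n^s\log n}\Big),\qquad\text{where}\quad\sum_{n\le x}|b(n)|\le Ax\quad\text{for all }x\ge1.
\]
Let $\gamma(s)$ be holomorphic, with $|\gamma(s)|\le Ae^{|s|}$, on $\frac12\le\re s\le2$. Suppose that $\Lambda(s)=Q^s\gamma(s)L(s)$ continues to an entire function, bounded in vertical strips, and that $\Lambda(1-\bar s)=\omega\overline{\Lambda(s)}$ with $|\omega|=1$. Then
\[
\Lambda(\tfrac12)\ll_AQ\,\frac{\log\log Q}{\log Q}.
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $A$. Note that $L$, $1/L$ and $L'$ are $O(1)$ for $\re s\ge\frac32$. Put $\delta=1/\log Q$ and
\[
B(s)=L(1+2\delta+s)\,\overline{L(2+2\delta-\bar s)}.
\]
In the strip $-\delta\le\re s\le1+\delta$ both arguments of $L$ have real part at least $1+\delta$, so $1/B$ is holomorphic and bounded there. Also $B(1-\bar s)=\overline{B(s)}$ and $B(\frac12)\ll1$. Consider
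\[
I=\frac1{2\pi i}\int_{(1+\delta)}\frac{\Lambda(s)}{B(s)}\,\frac{e^{3(s-1/2)^2}}{s-\frac12}\,ds.
\]
By the symmetry $s\mapsto1-\bar s$, the same integral on the line $\re s=-\delta$ equals $-\omega\bar I$. The residue theorem gives $\Lambda(\frac12)/B(\frac12)=I+\omega\bar I$, and so $\Lambda(\frac12)\ll|I|$.

On the line $s=1+\delta+it$, the second factor of $B(s)$ is exactly $\overline{L(s)}$. For $0<\eta\le1$ define
\[
U_\eta(t)=L(1+\eta+it)\big/\,\overline{L(1+\eta+it)}.
\]
Since $Q^{1+\delta}=eQ$, we have shown that
\[
\Lambda(\tfrac12)\ll Q\,\Big|\int_{-\infty}^\infty U_\delta(t)w(t)e^{-t^2}Q^{it}\,dt\Big|,
\qquad w(t)=\frac{\gamma(s)\,e^{3(s-1/2)^2+t^2}}{(s-\frac12)L(1+2\delta+s)}. \tag{4.1}
\]
Here $w(t)$ and $w'(t)$ are $O(e^{-t^2})$, on using Cauchy's estimate for $\gamma'$. We keep this $w$ fixed and put
\[
V_\eta(t)=U_\eta(t)w(t),\qquad D_\eta(t)=e^{-t^2}\frac{L'}L(1+\eta+it).
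\]
From $U_\eta(t)=\exp(2i\im\log L(1+\eta+it))$ we see that
\[
|U_\eta|=1,\qquad\frac{\partial U_\eta}{\partial t}=2iU_\eta\re\frac{L'}L(1+\eta+it),\qquad\frac{\partial U_\eta}{\partial\eta}=2iU_\eta\im\frac{L'}L(1+\eta+it). \tag{4.2}
\]
Write $\widehat V(\xi)=\int V(t)e^{-i\xi t}\,dt$. Each interval $e^j\le n<e^{j+1}$ has $\sum|b(n)|/n\ll1$, so
\[
\widehat{D_\eta}(\xi)=-\sqrt\pi\sum_n\frac{b(n)}{n^{1+\eta}}e^{-(\xi+\log n)^2/4}\ll\sum_{j\ge0}e^{-\eta j-(\xi+j)^2/5}\ll e^{-\eta|\xi|}. \tag{4.3}
\]

Now integrate by parts in (4.1), integrating the factor $Q^{it}$. By (4.2), and then by Parseval's formula and the boundedness of $\widehat{D_\delta}$,
\[
\Lambda(\tfrac12)\ll\frac Q{\log Q}\Big(1+\Big|\int_{-\infty}^\infty V_\delta(t)\,Q^{it}\re D_\delta(t)\,dt\Big|\Big)\ll\frac Q{\log Q}\big(1+\|\widehat{V_\delta}\|_1\big).
\]

It remains to prove that $\|\widehat{V_\delta}\|_1\ll\log(1/\delta)$. We use the dyadic argument from Bernstein's theorem on absolutely convergent Fourier series. By (4.3) and Plancherel's theorem, $\|D_\eta\|_2\ll\eta^{-1/2}$. Hence (4.2) gives, for $\delta\le\eta\le1$,
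\[
\|V_\eta'\|_2\ll\eta^{-1/2},\qquad\|V_\eta-V_\delta\|_2\ll\int_\delta^\eta\|D_v\|_2\,dv\ll\eta^{1/2}.
\]
Given $R\ge1$, take $\eta=\max(\delta,1/R)$ and write $V_\delta=(V_\delta-V_\eta)+V_\eta$. The first summand vanishes when $R\ge1/\delta$. By Cauchy's inequality and Plancherel's theorem,
\[
\int_{R\le|\xi|\le2R}|\widehat{V_\delta}(\xi)|\,d\xi\ll R^{1/2}\|V_\delta-V_\eta\|_2+R^{-1/2}\|V_\eta'\|_2\ll\min\big(1,(\delta R)^{-1/2}\big).
\]
The sum of these bounds over $R=1,2,4,\ldots$ is $O(\log(1/\delta))$, and the range $|\xi|\le1$ contributes $O(1)$.
\end{proof}

We apply the lemma twice. In both cases the weight enters the gamma factor through
\[
\gamma_k(s)=(2\pi k)^{-s}\,\Gamma(k-1+s)/\Gamma(k-1).
\]
Since $|\Gamma(\sigma+it)|\le\Gamma(\sigma)$ for $\sigma>0$, this is $O(1)$ on $\frac12\le\re s\le2$, uniformly in $k$.

\medskip
\noindent{\bf Case (i): Maass cusp forms.} As $|F_k|^2$ is even in $x$, we may suppose that $\phi$ is even. Take
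\[
L(s)=L(s,f\times f\times\phi),\qquad Q=k^2,\qquad\gamma(s)=(2\pi)^{-2s}\prod_\pm\gamma_k(s\pm ir)\Gamma(s\pm ir).
\]
Then $\Lambda(s)$ is a positive multiple of the completed $L$-function, which is real on the real axis. By (2.3), (2.5) and Cauchy's inequality, Lemma 4 applies with $A$ depending only on $\phi$. It gives
\[
\frac{|\Gamma(k-\frac12+ir)|^2}{\Gamma(k-1)^2}\,L(\tfrac12,f\times f\times\phi)\ll_\phi k^2\,\frac{\log\log k}{\log k}.
\]
Inserting this in (2.4) proves Theorem 3 (i).

\medskip
\noindent{\bf Case (ii): Incomplete Eisenstein series.} For real $\tau$ take
\[
L(s)=L(s+i\tau,\sym f),\qquad Q=k,\qquad\gamma(s)=\frac{e^{\pi|\tau|/4}}{1+|\tau|}\,\Gamma_{\mathbb R}(s+1+i\tau)\gamma_k(s+i\tau).
\]
Now $\Lambda(s)$ is a constant multiple of $\Lambda(s+i\tau,\sym f)$, and $b$ is supported on prime powers, with $|b(p^j)|\le3\log p$. For $s=\sigma+it$ with $\frac12\le\sigma\le2$, Stirling's formula gives
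\[
|\Gamma_{\mathbb R}(s+1+i\tau)|\asymp(1+|t+\tau|)^{\sigma/2}e^{-\pi|t+\tau|/4}.
\]
So Lemma 4 applies with an absolute constant $A$, and yields
\[
\frac{\Gamma(k-\frac12+i\tau)}{\Gamma(k)}\,L(\tfrac12+i\tau,\sym f)\ll(1+|\tau|)^{3/4}\,\frac{\log\log k}{\log k}. \tag{4.4}
\]
The function $\widetilde\psi(s)=\int_0^\infty\psi(y)y^{-s-1}\,dy$ is entire and decays rapidly in vertical strips. Mellin inversion gives
\[
\langle E(\cdot\mid\psi)F_k,F_k\rangle=\frac1{2\pi i}\int_{(2)}\widetilde\psi(s)\langle E(\cdot,s)F_k,F_k\rangle\,ds.
\]
Substitute (2.2) and move to the line $\re s=\frac12$. The pole at $s=1$ contributes $\frac3\pi\widetilde\psi(1)=\frac3\pi\langle E(\cdot\mid\psi),1\rangle$. On the new line we use (4.4) and the classical bound $\zeta(\frac12+i\tau)/\zeta(1+2i\tau)\ll1+|\tau|$. This proves Theorem 3 (ii). \qed

\section{Proof of Theorem 1}

Define $\theta\in[0,2]$ by
\[
\sum_{p\le k}\frac{\lambda(p)^2}p=\theta^2\sum_{p\le k}\frac1p.
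\]
Cauchy's inequality gives $\sum_{p\le k}|\lambda(p)|/p\le\theta\log\log k+O(1)$. Hence by Lemma 1, as in the remark after Lemma 3 of \cite{HS},
\[
L_f\asymp(\log k)^{\theta^2-1},\qquad M_f\ll(\log k)^{-(1-\theta)^2}.
\]

\medskip
\noindent{\bf Case (i): Maass cusp forms.} If $\theta\le\frac34$, Theorem 2 gives $\Delta_f(\phi)\ll(\log k)^{-\frac1{16}+\epsilon}$. If $\theta>\frac34$, Theorem 3 (i) gives
\[
\Delta_f(\phi)\ll(\log k)^{\frac12-\theta^2+\epsilon}\le(\log k)^{-\frac1{16}+\epsilon}.
\]

\medskip
\noindent{\bf Case (ii): Incomplete Eisenstein series.} If $\theta\le\frac12$, Theorem 2 gives $\Delta_f(E(\cdot\mid\psi))\ll(\log k)^{-\frac14+\epsilon}$. If $\theta>\frac12$, Theorem 3 (ii) gives
\[
\Delta_f(E(\cdot\mid\psi))\ll(\log k)^{-\theta^2+\epsilon}\le(\log k)^{-\frac14+\epsilon}.
\]
This completes the proof. \qed

\end{document}
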